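\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{vojta}{Vojta's inequality}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Generalised Lebesgue--Nagell equations]{On the number of solutions of generalised Lebesgue--Nagell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given integers $C_1\ge1$ and $q\ge2$, we ask how often a perfect power can exceed a power of $q$ by $C_1$ times a square. We assume Vojta's inequality with truncated counting functions, two proofs of which were announced in December 2026. We show that there is an absolute constant $n_0$ such that $C_1x^2+q^\alpha=y^n$ has at most three coprime solutions with $n\ge n_0$ for each parity of $\alpha$. In particular, every equation $C_1x^2+C_2=y^n$ with $C_1,C_2>0$ has at most three such solutions. The number three is best possible, and we show that it is attained only through two explicit identities. The main step is to realise the solutions as shortest vectors in a lattice of rank two.
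\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
Pillai \cite{Pillai} conjectured that a positive integer is a difference of two perfect powers in only finitely many ways. The most studied case is that in which one of the powers is a square. It goes back to Lebesgue \cite{Lebesgue} and leads to the \emph{generalised Lebesgue--Nagell equation}
\begin{equation}\label{eqn:LN}
C_1x^2+C_2=y^n,\qquad \gcd(C_1x,C_2)=1,\quad x,y>0,\quad n\ge3,
\end{equation}
where $C_1$ and $C_2$ are given positive integers.

Many individual equations have been solved, by means of the primitive divisor theorem \cite{BHV}, the modular method and linear forms in logarithms. Bugeaud, Mignotte and Siksek \cite{BMS} completed the range $C_1=1$, $C_2\le100$. Bennett and Siksek \cite{BS} let $C_2$ run over the powers of a prime $q<100$, and Cazorla Garc\'ia \cite{CG} solved
\begin{equation}\label{eqn:main}
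C_1x^2+q^\alpha=y^n,\qquad \gcd(C_1x,q)=1,\quad x,y,\alpha>0,\quad n\ge3,
\end{equation}
for squarefree $C_1\le20$ and primes $q<25$. The hard cases are those where $y$ is even or where $n$ divides a class number. They require a separate computation for each choice of coefficients.

Statements that hold for all coefficients are known when the base $y$ is fixed. Beukers \cite{Beukers} obtained small absolute bounds for the number of solutions when $C_1=1$ and $y$ is prime. Bugeaud and Shorey \cite{BuSh} showed that, outside explicit families, there are at most $2^{\omega(y)-1}$ solutions, where $\omega(y)$ is the number of primes dividing $y$. Evertse's bound \cite{Evertse} for values composed of given primes is also exponential in the number of primes.

In December 2026, two proofs of Vojta's conjecture with truncated counting functions \cite{Vojta} were announced, by Alp\"oge and by OpenAI; see the accounts in \cite{Ann1,Ann2}. This conjecture contains the $abc$ conjecture, and hence Pillai's. For \eqref{eqn:LN}, the $abc$ conjecture gives $n\ll\log(2C_1C_2)$. Arbitrarily large exponents do occur as the coefficients vary, and it remains to decide how many solutions with large exponent one equation can have.

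\subsection{The main result}
We answer this question. The precise form of Vojta's inequality that we use is stated in Section \ref{Sec:vojta}. We have not verified the announced proofs, so \emph{we keep this inequality as a hypothesis in Theorems \ref{thm:main}, \ref{thm:unique} and \ref{thm:radical}}. It is the only hypothesis in the paper.

Throughout, $C_1\ge1$ and $q\ge2$ are arbitrary integers. We count solutions of \eqref{eqn:main} as pairs $(x,\alpha)$ and solutions of \eqref{eqn:LN} as values of $x$, so that different ways of writing the same power $y^n$ are not distinguished.

\begin{theorem}\label{thm:main}
Assume Vojta's inequality. There is an absolute constant $n_0$ with the following properties.
\begin{enumerate}[(i)]
\item For all $C_1$ and $q$, equation \eqref{eqn:main} has at most three solutions with $n\ge n_0$ and $\alpha$ odd, and at most three with $n\ge n_0$ and $\alpha$ even.
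\item For all $C_1$ and $C_2$, equation \eqref{eqn:LN} has at most three solutions with $n\ge n_0$.
\end{enumerate}
\end{theorem}

The solutions may have different bases and different exponents, and there is no condition on class numbers or on the parity of $y$. The bound in (ii) is best possible: for every $n\ge3$, infinitely many equations \eqref{eqn:LN} have three solutions with exponent $n$ (Proposition \ref{prop:families}). For example,
\[
x^2+5415479=182^3,\ 195^3,\ 210^3\qquad\text{for}\qquad x=783,\ 1414,\ 1961.
\]
When $q$ is small compared with $y^n$, the solution is unique. We write $\Rad(A)$ for the product of the primes dividing $A$.

\begin{theorem}\label{thm:unique}
Assume Vojta's inequality. There is an absolute constant $\varepsilon_1>0$ such that, for every $C_1$, there is at most one pair of coprime integers $A>B\ge1$ for which $A-B$ is $C_1$ times a square and $\Rad(AB)\le A^{\varepsilon_1}$.
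\end{theorem}

Taking $n_0\ge2/\varepsilon_1$, we see that \eqref{eqn:main} has at most one solution with $n,\alpha\ge n_0$. If $C_1\ge q^{n_0}$, it has at most one solution with $n\ge n_0$.

We deduce Theorem \ref{thm:main} from a result on all values of small radical. It also covers right-hand sides such as $4y^n$ or $p_1^{a_1}\cdots p_s^{a_s}$, with a bound independent of $s$.

\begin{theorem}\label{thm:radical}
Assume Vojta's inequality. There is an absolute constant $\varepsilon_0>0$ with the following property. Fix $C_1$, $q$ and the parity of $\alpha$, and consider the pairs of positive integers $(x,\alpha)$ for which
\[
\gcd(C_1x,q)=1\quad\text{and}\quad \Rad(A)\le A^{\varepsilon_0},\qquad\text{where } A=C_1x^2+q^\alpha.
\]
\begin{enumerate}[(i)]
\item There are at most four such pairs.
\item Suppose that three pairs $(x_i,\alpha)$ have the same $\alpha$, and put $C_2=q^\alpha$. After reordering the $x_i$ and changing their signs, either
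\begin{equation}\label{eqn:typeI}
C_1=1\quad\text{and}\quad C_2=x_1x_2+x_2x_3+x_3x_1,
\end{equation}
or
\begin{equation}\label{eqn:typeII}
C_2(x_1+x_2+2x_3)=C_1x_3(2x_1x_2+x_1x_3+x_2x_3).
\end{equation}
\item If there are four pairs, then they have the same $\alpha$, we have $C_1=1$, and the four values of $A$ are
\begin{equation}\label{eqn:four}
egst,\qquad (e+g)gst,\qquad e(e+g)s^2,\qquad e(e+g)t^2,
\end{equation}
where $g\in\{1,2\}$ and $e,s,t$ are positive integers with $\gcd(s,t)=1$.
\end{enumerate}
\end{theorem}

Each of \eqref{eqn:typeI}, \eqref{eqn:typeII} and \eqref{eqn:four} occurs infinitely often, however small $\varepsilon_0$ is.

\subsection{Comparison with the existing literature}
It is well known that the conjectures of Lang and Vojta imply uniform bounds. The method, due to Caporaso, Harris and Mazur \cite{CHM}, is to apply them to fibre powers. The closest results that we know are those of Vojta \cite{VojtaBuchi} and Pasten \cite{Pasten} on square and powerful values of polynomials. A bound obtained in this way depends on the exceptional set in the conjecture, and is not an explicit number. We obtain the optimal number without knowing the exceptional set.

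As in \cite{BS,BuSh,CG}, we attach to each solution an element of norm one in an imaginary quadratic field. Our main new step is Proposition \ref{prop:rank}: these elements generate a group of rank at most two, however many primes divide the bases $y$. Apart from at most one of them, they are then shortest vectors in this group, and Minkowski's classical count of shortest vectors applies.

We also use three earlier ideas. The passage from Vojta's inequality on a blow-up to a bound for greatest common divisors is due to Silverman \cite{SilvermanGCD}. The residue argument in Section \ref{Sec:rank} is that of Ax \cite{Ax}. The identities in Section \ref{Sec:families} are homogeneous versions of the exceptional families of Beukers \cite{Beukers}.

\subsection{Structure of the paper}
Section \ref{Sec:vojta} states Vojta's inequality, and Section \ref{Sec:smallq} proves Theorem \ref{thm:unique}. In Section \ref{Sec:largeq} we introduce the elements of norm one, and in Section \ref{Sec:rank} we bound the rank of the group that they generate. Section \ref{Sec:lattice} proves Theorem \ref{thm:radical}. Section \ref{Sec:families}, which is unconditional, constructs the extremal examples. The proof of Theorem \ref{thm:main} is completed in Section \ref{Sec:conclusions}.

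\section{Vojta's inequality}\label{Sec:vojta}

We write $h$ for the absolute logarithmic height. Let $X$ be a smooth projective variety over $\Q$, with canonical divisor $K_X$. For a divisor $\Delta$ on $X$, we choose local heights $\lambda_{\Delta,v}$ and put $h_\Delta=\sum_v\lambda_{\Delta,v}$. If $\Delta$ is effective, we also put
\[
N^{(1)}(\Delta,P)=\sum_{p}\min\{\lambda_{\Delta,p}(P),\log p\}.
\]
We use the standard properties of heights, including functoriality for closed subschemes \cite{SilvermanHeights}. In particular, heights attached to an effective divisor are bounded below outside its support. Moreover, if $s,s'$ are global sections of $\cO(\Delta)$, then
\begin{equation}\label{eqn:sections}
h\bigl((s/s')(P)\bigr)\le h_\Delta(P)+O(1)\qquad\text{whenever } s'(P)\ne0.
\end{equation}
The following is the case of rational points over $\Q$ in \cite[Conjecture 2.3]{Vojta}. We assume it from now on, except in Section \ref{Sec:families}.

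\begin{vojta}
Let $\Delta$ be a reduced divisor on $X$ with simple normal crossings, let $M$ be a big divisor, and let $\varepsilon>0$. There are a proper closed subset $Z\subset X$ and a constant $c$ such that
\[
h_{K_X+\Delta}(P)\le N^{(1)}(\Delta,P)+\varepsilon h_M(P)+c\qquad\text{for all }P\in X(\Q)\setminus Z.
\]
\end{vojta}

For $X=\PP^1$ and $\Delta=(0)+(1)+(\infty)$, this is the $abc$ inequality: $c\ll_\varepsilon\Rad(abc)^{1+\varepsilon}$ for coprime positive integers with $a+b=c$.

We shall work with infinite sequences, whose index we suppress. The symbols $o$, $O$ and $\asymp$ refer to the sequence, and we freely discard finitely many terms. A sequence of algebraic points on an irreducible variety over $\Q$ is \emph{generic} if each proper closed subset defined over $\Q$ contains only finitely many terms. Every sequence has a subsequence that is generic in some closed subvariety: take a minimal closed subset containing infinitely many terms. A variety with a generic sequence of rational points is geometrically irreducible.

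A sequence of points $P\in\Q^N$ is \emph{almost integral} if $h(P)\to\infty$ and the product $R$ of the primes dividing the denominators of the coordinates satisfies $\log R=o(h(P))$.

\begin{lemma}\label{lemma:vojta}
Let $P$ be an almost integral sequence, generic in a closed subvariety $V\subset\mathbb A^N$. Let $\rho:X\to\overline V\subset\PP^N$ be a birational morphism from a smooth projective variety, and lift the points $P$ to $X$. Let $\Delta$ be the reduced inverse image of the hyperplane at infinity. Let $E\ge0$ be a divisor such that $\Delta+E$ is reduced with simple normal crossings. Then
\[
h_{K_X+\Delta}(P)+\lambda_{E,\infty}(P)\le o(h(P)).
\]
If $V$ is a curve, then $X$ has genus zero and $\deg\Delta\in\{1,2\}$.
\end{lemma}

\begin{proof}
We have $N^{(1)}(\Delta,P)\le\log R+O(1)$, and hence
\[
N^{(1)}(\Delta+E,P)\le\log R+h_E(P)-\lambda_{E,\infty}(P)+O(1).
\]
Apply Vojta's inequality to $\Delta+E$, with $M$ the pull-back of a hyperplane. For every $\varepsilon$ the sequence eventually avoids $Z$, and the first claim follows.

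If $V$ is a curve, then $\Delta\ne0$ because $V$ is affine. If $\deg(K_X+\Delta)>0$, then $h(P)\ll h_{K_X+\Delta}(P)$, contrary to the first claim with $E=0$.
\end{proof}

\section{The case where $q$ is small: uniqueness}\label{Sec:smallq}

In this section we prove Theorem \ref{thm:unique}. It will allow us to assume later that $\log q$ is comparable with the logarithms of all the values involved.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Suppose that the theorem is false. Then there is a sequence of integers $C_1$, each with two distinct coprime pairs $(A_i,B_i)$, such that
\[
A_i-B_i=C_1x_i^2,\qquad \log\Rad(A_iB_i)=o(\log A_i)\qquad(i=1,2).
\]
In particular $A_i\to\infty$. Since $C_1x_i\le\sqrt{C_1A_i}$, the $abc$ inequality gives $\log A_i\le(1+o(1))\log C_1$. As $C_1<A_i$, we get $\log A_1\sim\log A_2\sim\log C_1$.

Put $u_i=B_i/A_i$, so that $0<u_i<1$ and $u_i\equiv1\pmod{C_1}$. Embed $\Gm^2$ in $\mathbb A^8$ by the non-constant monomials $u_1^au_2^b$ with $|a|,|b|\le1$. Its closure is $\PP^1\times\PP^1$. The points $P=(u_1,u_2)$ form an almost integral sequence with $h(P)\asymp\log C_1$. We may assume that it is generic in a subvariety $V\subset\Gm^2$, which has positive dimension.

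If $V=\Gm^2$, let $X$ be the blow-up of $\PP^1\times\PP^1$ at $(1,1)$. Then $K_X+\Delta$ is linearly equivalent to the exceptional curve. The congruences give $h_{K_X+\Delta}(P)\ge\log C_1-O(1)$, contrary to Lemma \ref{lemma:vojta}.

So $V$ is a curve. By Lemma \ref{lemma:vojta}, the zeros and poles of $u_1$ and $u_2$ lie among two geometric points of $X$. Hence $u_1^au_2^b=c$ on $V$, for some $(a,b)\ne(0,0)$ and $c\in\Q^*$. As $c\equiv1\pmod{C_1}$ and $C_1\to\infty$, we have $c=1$. Taking heights gives $|a|\log A_1=|b|\log A_2$, and so $|a|=|b|$. Since $0<u_i<1$, it follows that $u_1=u_2$. This is a contradiction, because the two pairs are distinct and coprime.
\end{proof}

\section{The case where $q$ is large: elements of norm one}\label{Sec:largeq}

In this section we set up the proof of Theorem \ref{thm:radical}. Fix $r\ge3$. A \emph{test sequence} is a sequence whose terms consist of integers $C_1,q$ and $r$ distinct pairs $(x_i,\alpha_i)$ of positive integers, with the $\alpha_i$ all of the same parity, such that
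\[
\gcd(C_1x_i,q)=1,\qquad \log\Rad(A_i)=o(\log A_i),\qquad\text{where }A_i=C_1x_i^2+q^{\alpha_i}.
\]
Put $H=\max_i\log A_i$, so that $H\to\infty$.

\begin{lemma}\label{lemma:sizes}
In a test sequence, $\log q\asymp H$ and
\begin{equation}\label{eqn:abc}
\log A_i\le(1+o(1))\log(C_1q^2)\qquad(1\le i\le r).
\end{equation}
\end{lemma}

\begin{proof}
The $abc$ inequality gives $\log A_i\le(1+o(1))\log(C_1x_iq)$. Together with $C_1x_i\le\sqrt{C_1A_i}$, this proves \eqref{eqn:abc}. Every $A_i$ exceeds both $C_1$ and $q$, so $\log A_i\ge(1/3-o(1))H$. If we had $\log q=o(H)$ along a subsequence, the pairs $(A_1,q^{\alpha_1})$ and $(A_2,q^{\alpha_2})$ would contradict Theorem \ref{thm:unique}.
\end{proof}

Thus $q\to\infty$ and the $\alpha_i$ are bounded. We pass to a subsequence on which the $\alpha_i$ are constant.

Let $G$ be the group of elements of norm one in $K=\Q(\sqrt{-C_1q^{\alpha_1}})$. For $\chi\in G$, put
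\[
w(\chi)=2-\chi-\chi^{-1}=-(\chi-1)^2/\chi=|\chi-1|^2\in\Q\cap[0,4],
\]
and put $\|\chi\|=2h(\chi)$. The minimal polynomial of $\chi$ shows that $\|\chi\|$ is the logarithm of the denominator of $w(\chi)$. For a positive integer $m$, let $G_m$ be the set of $\chi\in G$ for which $m$ divides the numerator of $w(\chi)$.

Since the $\alpha_i$ have the same parity, $G$ contains all the numbers
\[
\eta_i=\frac{C_1x_i+\sqrt{-C_1q^{\alpha_i}}}{C_1x_i-\sqrt{-C_1q^{\alpha_i}}}.
\]
They satisfy
\begin{equation}\label{eqn:w}
w(\eta_i)=\frac{4q^{\alpha_i}}{A_i},\qquad w(-\eta_i)=\frac{4C_1x_i^2}{A_i},\qquad\|\eta_i\|=\log A_i+O(1).
\end{equation}
As $\gcd(A_i,C_1q)=1$, we have $\eta_i\in G_{q^{\alpha_i}}$ and $-\eta_i\in G_{C_1}$. Also $\eta_i\ne\eta_j^{\pm1}$ for $i\ne j$, because $w(\eta_i)$ determines $A_i$ and $\alpha_i$. Changing the sign of $x_i$ inverts $\eta_i$, and we allow such changes from now on.

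\begin{lemma}\label{lemma:liouville}
The following hold.
\begin{enumerate}[(a)]
\item $G_m$ is a group, and $\|\chi\|\ge\log(m/4)$ for every $\chi\ne1$ in $G_m$.
\item If $k\ne0$ and $\eta_i^k\in G_{q^{\alpha_i+1}}$, then $q\mid4k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ be a valuation of $K$ with $v(m)>0$. If $v(\chi)\ne0$, then $v(w(\chi))<0$. Otherwise $v(w(\chi))=2v(\chi-1)$. So $G_m$ is defined by the conditions $v(\chi-1)\ge v(m)/2$, each of which defines a subgroup. If $\chi\ne1$, then the numerator of $w(\chi)$ is at least $m$, while $w(\chi)\le4$.

(b) There is a polynomial $f_k$ with integer coefficients such that
\[
w(\chi^k)=w(\chi)\bigl(k^2+w(\chi)f_k(w(\chi))\bigr).
\]
By \eqref{eqn:w}, it follows that $w(\eta_i^k)\equiv4k^2q^{\alpha_i}/A_i\pmod{q^{\alpha_i+1}}$.
\end{proof}

\section{Bounding the rank}\label{Sec:rank}

We continue with a test sequence, and may assume that the points $\eta=(\eta_1,\dots,\eta_r)$ are generic in a closed subvariety $T\subset\Gm^r$, irreducible over $\Q$. Let $d=\dim T$; then $d\ge1$ because $H\to\infty$. Let $F=\Q(T)$, and let $\Lambda\subset F^*$ be the group generated by the coordinates $z_1,\dots,z_r$.

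If $\chi\in\Lambda$ and $\chi\ne1$, then $\chi(\eta)\ne1$ by genericity. Lemma \ref{lemma:liouville}(a) therefore gives
\begin{equation}\label{eqn:lower}
\|\chi(\eta)\|\ge\alpha\log q-\log4,\qquad\text{where }\alpha=\min_i\alpha_i.
\end{equation}
In particular, $\Lambda$ is torsion-free. This section is devoted to the following result.

\begin{proposition}\label{prop:rank}
The group $\Lambda$ has rank at most two. If its rank is two, then
\begin{equation}\label{eqn:short}
\log A_i=\alpha_i\log q+o(H)\qquad(1\le i\le r).
\end{equation}
\end{proposition}

\subsection{Passing to rational points}
The field $K$ varies along the sequence, so we divide by the inversion $\iota$ of $\Gm^r$. The conjugate of $\eta$ is $\iota(\eta)$. Hence $\iota$ preserves $T$, and it acts non-trivially because $\eta_1\ne\pm1$.

The ring of $\iota$-invariant functions on $\Gm^r$ is generated by finitely many functions $w(\chi)$, with $\chi$ a monomial. We include $w(z_1),\dots,w(z_r)$ among these generators. They embed $V=T/\iota$ as a closed subvariety of some $\mathbb A^N$, and $F$ is a quadratic extension of $\Q(V)$.

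The image $P$ of $\eta$ is a rational point of $V$, with $h(P)\asymp H$. Its coordinates lie in $[0,4]$, their numerators are divisible by $q$, and their denominators involve only primes dividing $A_1\cdots A_r$. So $P$ is an almost integral generic sequence.

By resolution of singularities, we can choose $\rho:X\to\overline V$ and $\Delta$ as in Lemma \ref{lemma:vojta} with two further properties.
\begin{itemize}
\item The scheme-theoretic inverse image of the origin of $\mathbb A^N$ is an effective divisor $\Theta$.
\item The zeros of $w(z_1),\dots,w(z_r)$ are contained in a reduced divisor $\Delta+E$ with simple normal crossings.
\end{itemize}
The properties of the coordinates of $P$ give
\begin{equation}\label{eqn:local}
h_\Theta(P)\ge\log q-O(1),\qquad\lambda_{\Delta,\infty}(P)=O(1).
\end{equation}
Lemma \ref{lemma:vojta} gives
\begin{equation}\label{eqn:key}
h_{K_X+\Delta}(P)+\lambda_{E,\infty}(P)\le o(H),
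\end{equation}
and the second term on the left is bounded below.

\subsection{Logarithmic differentials}
Put $\delta_i=dz_i/z_i$. For a set $I$ of $d$ indices, let $\omega_I=\bigwedge_{i\in I}\delta_i\in\Omega^d_{F/\Q}$. At least one $\omega_I$ is non-zero, since the $z_i$ generate $F$. The tensor square $\omega_I^2$ is invariant under $\iota$, and so it is a rational section of $\cO(2K_X)$.

\begin{lemma}\label{lemma:forms}
Suppose that $d\ge2$ and $\omega_I\ne0$. Then $\operatorname{div}(\omega_I^2)+2\Delta$ is effective. If $d\ge3$, its support contains that of $\Theta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a prime divisor on $X$. Let $v$ be a normalised discrete valuation of $F$ above $\Gamma$, with uniformiser $\pi$ and ramification index $e\in\{1,2\}$. Choose $t_2,\dots,t_d\in\cO_{X,\Gamma}$ whose residues form a transcendence basis of the residue field. Then $d\pi,dt_2,\dots,dt_d$ is a basis of $\Omega_{\cO_v/\Q}$. Write
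\[
\omega_I=f\,\frac{d\pi}{\pi}\wedge dt_2\wedge\dots\wedge dt_d.
\]
Replacing $\pi$ in this expression by a local equation of $\Gamma$ changes $f$ by a unit. Therefore
\[
\ord_\Gamma(\omega_I^2)=\frac{2v(f)}{e}-2.
\]
For every $g\in F^*$, the form $dg/g$ is an $\cO_v$-linear combination of $d\pi/\pi$ and the $dt_j$. Hence $v(f)\ge0$, and $\ord_\Gamma(\omega_I^2)\ge-2$. This deals with the components of $\Delta$.

Now suppose that $\Gamma\not\subset\Delta$. Then $z_i+z_i^{-1}\in\cO_v$, so every $z_i$ is a unit at $v$. Thus $\omega_I$ is regular at $v$, that is, $v(f)\ge1$. If $e=1$, we get $\ord_\Gamma(\omega_I^2)\ge0$.

If $e=2$, then $\iota$ fixes $v$ and acts trivially on its residue field, so that $z_i$ and $z_i^{-1}$ have the same residue. If $\Gamma\subset\Theta$, then every $w(z_i)$ vanishes on $\Gamma$. In both cases there are signs $\epsilon_i$ with $v(z_i-\epsilon_i)\ge1$. From
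\[
\delta_i=\frac{z_i-\epsilon_i}{z_i}\cdot\frac{d(z_i-\epsilon_i)}{z_i-\epsilon_i}
\]
we obtain $v(f)\ge d$, and hence $\ord_\Gamma(\omega_I^2)\ge d-2$. This proves both claims.
\end{proof}

\subsection{Finishing the proof of Proposition \ref{prop:rank}}
Let
\[
L=\{f\in F: h(f(\eta))=o(H)\}.
\]
The usual bounds for the heights of sums, products and roots of polynomials show that $L$ is a subfield of $F$ which is algebraically closed in $F$. By \eqref{eqn:lower} and Lemma \ref{lemma:sizes},
\begin{equation}\label{eqn:noslow}
\Lambda\cap L=\{1\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:rank}]
Suppose first that $d\ge3$. By Lemma \ref{lemma:forms}, there is an integer $m>0$ such that $m(K_X+\Delta)-\Theta$ is linearly equivalent to an effective divisor. Then \eqref{eqn:local} and \eqref{eqn:key} give $\log q\le o(H)$, contrary to Lemma \ref{lemma:sizes}.

Suppose next that $d=2$, and number the coordinates so that $\delta_1\wedge\delta_2\ne0$. Fix $i\ge3$ and write
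\begin{equation}\label{eqn:relation}
\delta_i=f_1\delta_1+f_2\delta_2,\qquad
f_1=\frac{\delta_i\wedge\delta_2}{\delta_1\wedge\delta_2},\quad
f_2=\frac{\delta_1\wedge\delta_i}{\delta_1\wedge\delta_2}.
\end{equation}
By Lemma \ref{lemma:forms}, $f_1^2$ and $f_2^2$ are quotients of global sections of $\cO(2K_X+2\Delta)$. So $f_1,f_2\in L$, by \eqref{eqn:sections} and \eqref{eqn:key}.

Let $v$ run over the prime divisors of a normal projective model of $F/L$. Mapping \eqref{eqn:relation} to $\Omega_{F/L}$ and taking residues, we find that
\[
v(z_i)=f_1v(z_1)+f_2v(z_2).
\]
The integer vectors $(v(z_1),v(z_2),v(z_i))$ therefore fail to span $L^3$, and so they fail to span $\Q^3$. Hence there is a non-zero $(k_1,k_2,k_3)\in\Z^3$ such that $\chi=z_1^{k_1}z_2^{k_2}z_i^{k_3}$ has no zeros or poles on this model. Then $\chi$ is algebraic over $L$, so $\chi\in L$, and $\chi=1$ by \eqref{eqn:noslow}. Moreover $k_3\ne0$, because $\delta_1\wedge\delta_2\ne0$. Thus $\Lambda$ has rank two. We also have $h_{K_X+\Delta}(P)\ge-O(1)$, by Lemma \ref{lemma:forms}.

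Suppose finally that $d=1$. By Lemma \ref{lemma:vojta}, $X$ has genus zero and $\deg\Delta\le2$. Choose one valuation of $F$ above each closed point of $\Delta$. The zeros and poles of any $\chi\in\Lambda$ lie above $\Delta$, and $\iota(\chi)=\chi^{-1}$. So if $\chi$ has order zero at the chosen valuations, then it has no zeros or poles at all, and $\chi=1$ by \eqref{eqn:noslow}. Thus the rank of $\Lambda$ is at most $\deg\Delta$. If the rank is two, then $K_X+\Delta$ is linearly equivalent to zero, and $h_{K_X+\Delta}(P)=O(1)$.

In both cases of rank two, \eqref{eqn:key} now yields $\lambda_{E,\infty}(P)=o(H)$. The zeros of $w(z_i)$ lie in $\Delta+E$, so \eqref{eqn:local} gives $-\log w(\eta_i)\le o(H)$. By \eqref{eqn:w}, and since $A_i>q^{\alpha_i}$, this proves \eqref{eqn:short}.
\end{proof}

\section{Counting shortest vectors}\label{Sec:lattice}

In this section we determine the possible relations between the $\eta_i$, and then translate them into Theorem \ref{thm:radical}.

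\begin{proposition}\label{prop:relations}
In every test sequence, $r\le4$. After passing to a subsequence, reordering and changing the signs of the $x_i$, the following hold.
\begin{enumerate}[(i)]
\item If $r=3$ and the $\alpha_i$ are equal, then $\eta_1\eta_2\eta_3=1$ or $\eta_1\eta_2\eta_3^2=1$.
\item If $r=4$, then the $\alpha_i$ are equal, $\eta_1=\eta_3\eta_4$ and $\eta_2=\eta_3\eta_4^{-1}$.
\end{enumerate}
\end{proposition}

\subsection{Lattices of rank two}
The next lemma is classical, and we recall its short proof.

\begin{lemma}\label{lemma:minkowski}
Let $|\cdot|$ be a seminorm on $\Q^2$ and let $\alpha>0$. Suppose that $|v|\ge\alpha$ for all non-zero $v\in\Z^2$, and call $v\in\Z^2$ \emph{short} if $|v|=\alpha$. Let $v_1,\dots,v_k$ be short vectors with $v_i\ne\pm v_j$ for $i\ne j$. Then $k\le4$. Up to order and signs,
\begin{enumerate}[(a)]
\item if $k=3$, then $v_1+v_2+v_3=0$ or $v_1+v_2+2v_3=0$;
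\item if $k=4$, then $v_1=v_3+v_4$ and $v_2=v_3-v_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Short vectors are primitive, so the $v_i$ are pairwise independent. The difference of two short vectors has length less than $3\alpha$. Hence distinct short vectors lie in distinct non-zero classes modulo $3$, and $2k\le8$.

(a) We may assume that $v_1,v_2,v_3$ generate the lattice. Every class modulo $\Z v_i+\Z v_j$, for $i\ne j$, contains a vector $sv_i+tv_j$ with $|s|,|t|\le1/2$. Its length is at most $(|s|+|t|)\alpha$, so either it is zero or $|s|=|t|=1/2$. Thus $\Z v_i+\Z v_j$ has index at most two. Up to sign, these three indices are the coefficients of the primitive relation between $v_1,v_2,v_3$. The coefficients $(1,2,2)$ are impossible, since the $v_i$ are primitive.

(b) Two of the four vectors, say $v_1$ and $v_2$, are congruent modulo $2$. The lattice vectors $(v_1\pm v_2)/2$ are non-zero and have length at most $\alpha$, so they are short. As there are only eight short vectors, they are $\pm v_3$ and $\pm v_4$.
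\end{proof}

\subsection{The relations between the solutions}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
We keep the notation of Section \ref{Sec:rank}. Since $q\to\infty$, Lemma \ref{lemma:liouville} has the following consequence:
\begin{equation}\label{eqn:filtration}
\text{no power $z_i^k$ with $k\ne0$ lies in }\langle z_j:\alpha_j>\alpha_i\rangle.
\end{equation}
In particular, $\alpha_i=\alpha_j$ whenever $z_i$ and $z_j$ are multiplicatively dependent.

We first show that $\Lambda$ does not have rank one. Otherwise, we may write $z_i=\zeta^{a_i}$ with $\zeta\in\Lambda$ and $0<a_1<a_2<a_3$, and all the $\alpha_i$ are equal. By \eqref{eqn:w}, $\log A_i=a_i\|\zeta(\eta)\|+O(1)$, so $A_2/A_1$ and $A_3/A_2$ tend to infinity. As $|\eta_i-1|^2=4q^\alpha/A_i$ and $q^\alpha<A_1$, we get
\[
\eta_2\to1,\qquad\eta_3\to1,\qquad|\eta_3-1|=o(|\eta_2-1|).
\]
But $\eta_2^{a_3}=\eta_3^{a_2}$, so the principal arguments eventually satisfy $a_3\arg\eta_2=a_2\arg\eta_3$. This is a contradiction.

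By Proposition \ref{prop:rank}, $\Lambda$ has rank two and \eqref{eqn:short} holds. The formula
\[
|\chi|=\limsup\frac{\|\chi(\eta)\|}{\log q}
\]
defines a seminorm on $\Lambda$, which extends to $\Lambda\otimes\Q$. By \eqref{eqn:lower} and \eqref{eqn:short}, we have $|\chi|\ge\alpha$ for all $\chi\ne1$ in $\Lambda$, and $|z_i|=\alpha_i$. So the $z_i$ with $\alpha_i=\alpha$ are short, and (i) follows from Lemma \ref{lemma:minkowski}(a).

Now let $r\ge4$. By \eqref{eqn:filtration}, the $z_j$ with $\alpha_j>\alpha$ generate a group of rank at most one. Two of them would be dependent, and would therefore have the same $\alpha_j$ and the same length. They would then be equal or inverse to each other, which is excluded. So at most one $z_j$ is not short. By Lemma \ref{lemma:minkowski}(a), we may assume that $z_1,z_2,z_3$ are short and that
\[
z_1z_2z_3=1\qquad\text{or}\qquad z_1z_2z_3^2=1.
\]
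The element $z_1z_3\ne1$ equals $z_2^{-1}$ in the first case, and its square is $z_1z_2^{-1}$ in the second. In both cases $|z_1z_3|\le\alpha$. On the other hand,
\[
\eta_1\eta_3=(-\eta_1)(-\eta_3)\in G_{q^\alpha}\cap G_{C_1}=G_{C_1q^\alpha}.
\]
Lemma \ref{lemma:liouville}(a) now gives $\log C_1=o(\log q)$. It follows from \eqref{eqn:abc} that $\alpha_i\le2$ for every $i$. The $\alpha_i$ have the same parity, so they are all equal. Thus every $z_i$ is short, and Lemma \ref{lemma:minkowski} shows that $r=4$ and that (ii) holds.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:radical}}

\begin{proof}[Proof of Theorem \ref{thm:radical}]
If the theorem failed for every $\varepsilon_0$, we would obtain a test sequence of counterexamples to one of (i), (ii) or (iii), with $r=5$, $3$ or $4$ respectively. Proposition \ref{prop:relations} rules out $r=5$. It remains to show that its relations imply the conclusions of (ii) and (iii).

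Put $C_2=q^\alpha$ and $\theta=\sqrt{-C_2/C_1}$, so that $\eta_i=(x_i+\theta)/(x_i-\theta)$. A product of the $\eta_i$ equals $1$ exactly when the corresponding product of the $x_i+\theta$ is real. For $\eta_1\eta_2\eta_3^2$, this condition is \eqref{eqn:typeII}. For $\eta_1\eta_2\eta_3$, it reads
\[
C_1(x_1x_2+x_2x_3+x_3x_1)=C_2.
\]
As $\gcd(C_1,C_2)=1$, this is \eqref{eqn:typeI}, and (ii) is proved. We note that \eqref{eqn:typeI} implies
\begin{equation}\label{eqn:triangle}
A_i=(x_i+x_j)(x_i+x_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

For (iii), we apply \eqref{eqn:typeI} and \eqref{eqn:triangle} to the triples $(-x_1,x_3,x_4)$ and $(-x_2,x_3,-x_4)$. We find that $C_1=1$, that each of $x_3\pm x_4$ divides both $A_3$ and $A_4$, and that
\[
A_1=\frac{A_3A_4}{(x_3+x_4)^2},\qquad A_2=\frac{A_3A_4}{(x_3-x_4)^2}.
\]
Write $|x_3+x_4|=gs$ and $|x_3-x_4|=gt$, with $g,s,t$ positive and $\gcd(s,t)=1$. Then $g$ divides $2x_3$ and $A_3$. As $\gcd(x_3,A_3)=1$, we have $g\in\{1,2\}$. Moreover, $gst$ divides $A_3$ and $A_4$, and $|A_3-A_4|=g^2st$. Hence $\{A_3,A_4\}=\{egst,(e+g)gst\}$ for some $e\ge1$, and \eqref{eqn:four} follows.
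\end{proof}

\section{Equations with many solutions}\label{Sec:families}

In this section we show, unconditionally, that the bounds in Theorems \ref{thm:main}(ii) and \ref{thm:radical}(i) are attained.

\begin{proposition}\label{prop:families}
The following hold.
\begin{enumerate}[(i)]
\item Let $n\ge3$ be odd and let $C_1=1$. For infinitely many $C_2$, equation \eqref{eqn:LN} has three solutions with exponent $n$ that satisfy \eqref{eqn:typeI}.
\item Let $n\ge3$ and let $C_1=2^n-1$. For infinitely many $C_2$, equation \eqref{eqn:LN} has three solutions with exponent $n$ that satisfy \eqref{eqn:typeII} up to signs.
\item For infinitely many $C_2>0$, the polynomial $x^2+C_2$ takes four values that are coprime to $C_2$ and have no prime factor greater than $5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $m$ be a large multiple of $2(2^n-1)$. Put $a=(m-1)^n$, $b=m^n$, $c=(m+1)^n$ and
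\[
x_1=\frac{b+c-a}2,\qquad x_2=\frac{c+a-b}2,\qquad x_3=\frac{a+b-c}2.
\]
These are distinct positive integers. Define $C_2$ by \eqref{eqn:typeI}. By \eqref{eqn:triangle}, the numbers $x_i^2+C_2$ are the $n$-th powers $bc$, $ca$ and $ab$.

We need $\gcd(C_2,abc)=1$. Since $4\mid b$ and $c-a\equiv2\pmod4$, the numbers $x_1$ and $C_2=bc-x_1^2$ are odd. We also have
\[
4C_2=2ab+2bc+2ca-a^2-b^2-c^2.
\]
So an odd prime dividing $C_2$ and one of $a,b,c$ divides the difference of the other two. This is impossible, because $c-a\equiv2\pmod m$, while $c-b$ and $b-a$ are congruent to $2^n-1$ modulo $m-1$ and $m+1$ respectively.

(ii) Let $u\equiv1\pmod{4C_1}$ be large, and let $v=u+4C_1$. Put
\[
t=\frac{v^n-u^n}{2C_1},\qquad C_2=(uv)^n-C_1t^2.
\]
Then $t$ is an even integer and $t=O(u^{n-1})$, so $C_2$ is odd and positive. Expanding, we find that
\begin{align*}
C_1t^2+C_2&=(uv)^n,\\
C_1(v^n+t)^2+C_2&=(2v^2)^n,\\
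C_1(u^n-t)^2+C_2&=(2u^2)^n,
\end{align*}
and that $(x_1,x_2,x_3)=(v^n+t,\,t-u^n,\,-t)$ satisfies \eqref{eqn:typeII}. A prime dividing $C_2$ and $uv$ would divide $C_1t$, and hence $v^n-u^n$. This is impossible, as $\gcd(u,v)=1$.

(iii) There are infinitely many pairs $s=9^a$, $t=5^b$ with $1<s/t<2$. For each of them, $C_2=st-(s-t)^2/4$ is a positive integer coprime to $2st$. At
\[
x=\frac{s-t}2,\quad\frac{s+t}2,\quad\frac{3s-t}2,\quad\frac{3t-s}2,
\]
the values of $x^2+C_2$ are $st$, $2st$, $2s^2$ and $2t^2$. This is \eqref{eqn:four} with $e=g=1$.
\end{proof}

\begin{remark}
The identities in (ii) also give small examples. For $n=3$, $u=11$ and $v=15$, they show that $7x^2+4342913=165^3,\ 242^3,\ 450^3$ for $x=146,\ 1185,\ 3521$.
\end{remark}

\section{Conclusions}\label{Sec:conclusions}

It remains to show that the four numbers in \eqref{eqn:four} cannot all be perfect powers of large exponent.

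\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_0\ge\max\{8,1/\varepsilon_0,2/\varepsilon_1\}$. Suppose that \eqref{eqn:main} has four solutions with $n\ge n_0$ and with $\alpha$ of the same parity. By Theorem \ref{thm:radical}, the four powers $y^n$ have the form \eqref{eqn:four}.

The number $e(e+g)$ is the greatest common divisor of the last two of these powers. So each of its prime factors occurs with exponent at least $n_0$. As $e(e+g)>1$, this gives
\[
e(e+g)\ge2^{n_0}\qquad\text{and}\qquad\Rad(e(e+g))\le(e+g)^{1/4}.
\]
Since $g\le2$, the $abc$ inequality gives $e+g\ll\Rad(e(e+g))^2\le(e+g)^{1/2}$. Hence $e$ is bounded independently of $n_0$. This is a contradiction once $n_0$ is large enough, and (i) follows.

For $C_2\ge2$, part (ii) follows from (i) with $q=C_2$ and $\alpha=1$. For $C_2=1$, it follows from Theorem \ref{thm:unique}.
\end{proof}

The proof gives no numerical value for $n_0$, so it does not replace computations such as those in \cite{BS,CG} for a given equation. Proposition \ref{prop:families} shows that the bound three in Theorem \ref{thm:main}(i) is attained for odd $\alpha$. We do not know whether it is attained for even $\alpha$, or whether it is attained for arbitrarily large exponents when $q$ is prime. Finally, we used the positivity of $C_2$ to keep the $\eta_i$ on the unit circle, and the best bound for negative $C_2$ remains to be found.

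\end{document}
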